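\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title{Non-toric Solutions of the Symplectic Mean Width Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Convex bodies in $\R^{2n}$ whose mean width cannot be decreased by a
symplectomorphism are studied. Toric symmetry has been proposed by Ahn and
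Kerman as their distinguishing feature. For every $n\ge2$, it is shown that
non-toric bodies of this kind exist, arbitrarily close to the ball. The same is
proved for the surface area and for all intermediate intrinsic volumes. To this
end, a convex body is constructed which cannot be placed symplectically inside a
toric convex body without increasing each of $V_1,\dots,V_{2n}$.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to sharpen an inequality in convex geometry is to put the body in
its best position first (see e.g. \cite{GM}). The positions in question are
usually linear. In symplectic geometry, non-linear ones appear as well. The basic
example is the inequality of Artstein-Avidan and Ostrover \cite{AO},
\[
c_{EHZ}(K)\le \frac{\pi}{4}\,M(K)^2,
\]
between the Ekeland--Hofer--Zehnder capacity and the mean width $M$ of a convex
body $K\subset\R^{2n}$. Only the left-hand side is a symplectic invariant. One is
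thus led to minimize $M(\varphi(K))$ over all symplectomorphisms $\varphi$ of
$\R^{2n}$, and to ask which bodies are already minimal.

\smallskip
This question is posed by Ahn and Kerman \cite[Problem 3.2]{AK}. In the plane the
minimal bodies are the discs, by the isoperimetric inequality. In higher
dimensions, toric bodies cannot be improved by linear symplectic maps. On the
other hand, the Lagrangian bidisk, which is not toric, can be improved by a
non-linear map coming from its toric model in the work of Ramos \cite{R}. We refer
to \cite[\S3]{AK}, where such examples are discussed and where toric symmetry is
put forward as the feature that should single out the minimal bodies (see
Conjecture 3.8 there). In our words, the necessity of this symmetry reads as
follows:

\smallskip
\noindent (T) \emph{A convex body whose mean width is minimal among its
symplectic images is toric.}

\smallskip
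\noindent To our knowledge, (T) has not been decided for any $n\ge2$.

\smallskip
We show here that (T) is false for every $n\ge2$. Let $B$ be the closed unit ball
of $\C^n=\R^{2n}$. We call a convex body \emph{toric} if, after a translation and
a unitary map, it is invariant under all the rotations
$z\mapsto(e^{i\theta_1}z_1,\dots,e^{i\theta_n}z_n)$. For a compact set $X$, we
write $V_j(X)$ for the $j$-th intrinsic volume of the convex hull of $X$. Up to
constant factors, $V_1$ is the mean width, $V_{2n-1}$ the surface area and
$V_{2n}$ the volume.

\begin{thm}
\label{main}
Let $n\ge2$ and $1\le j\le 2n-1$. Every Hausdorff neighborhood of $B$ contains a
convex body $K_*$ which is not toric and satisfies
\begin{equation}
\label{minimal}
V_j(\varphi(K_*))\ge V_j(K_*)\quad\text{for every symplectomorphism $\varphi$ of $\R^{2n}$.}
\end{equation}
For the mean width ($j=1$), $K_*$ is moreover not the image of a toric convex
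body under any affine symplectic map.
\end{thm}

The inequality (\ref{minimal}) is global: $\varphi$ need not be close to the
identity, and $\varphi(K_*)$ need not be convex. Hence (T) fails whether or not
non-convex images are admitted as competitors. It also fails if toric symmetry is
only required in some symplectic basis.

\smallskip
The main step in the proof is the following gap theorem, in which the volume is
included:

\begin{thm}
\label{gap}
Let $n\ge2$. There are $c,\eps_0>0$, depending only on $n$, with the following
property. For each $0<\eps\le\eps_0$ there is a convex body $K$, with
$(1-\eps)B\subset K\subset(1+\eps)B$, such that every toric convex body $T$
containing the image of $K$ under a symplectomorphism of $\R^{2n}$ satisfies
\[
V_j(T)\ge V_j(K)+c\,\eps^n,\qquad j=1,\dots,2n.
\]
\end{thm}

The body $K$ is the convex hull of three sets: a ball slightly smaller than $B$,
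the Clifford torus in $\partial B$, and a symplectic image of an ellipsoid
slightly longer than $B$. To each of them corresponds a known embedding
obstruction, due respectively to Gromov \cite{Gr}, to Gutt and Hutchings
\cite{GH}, and to Ekeland and Hofer \cite{EH}. These are the only rigidity
results that we use. They force $T$ to contain the same ball, the same torus, and
a point outside $B$. This last point is expensive for a toric body: either it is
far from the Clifford torus and creates a new bump, or it is close to the torus
and its orbit is large. Without the symmetry, the tip of the ellipsoid can be
squeezed along a small piece of the Clifford torus, where it adds almost nothing
to the convex hull.

\smallskip
Since the gap is strict, the phenomenon is stable. In particular it occurs for
smooth, strongly convex bodies:

\begin{cor}
\label{open}
Let $n\ge2$. Every Hausdorff neighborhood of $B$ contains a non-empty open set of
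convex bodies $L$ with the following property: if a toric convex body $T$
contains a symplectic image of $L$, then $V_j(T)>V_j(L)$ for $j=1,\dots,2n$.
\end{cor}

\medskip
The estimates on intrinsic volumes that we need are collected in \S2. In \S3, we
show that minimizing over the symplectic images of any convex body produces a
solution of (\ref{minimal}). The embedding obstructions are recalled in \S4, and
Theorem \ref{gap} is proved in \S5. Theorem \ref{main} is deduced from it in \S6.

\section{Convex Geometry Preliminaries}

We equip $\C^n=\R^{2n}$ with the form $\omega=\sum dx_k\wedge dy_k$. A convex body
is a compact convex set with non-empty interior. Our reference for convexity is
\cite{Sch}. The following notation is used throughout:

\medskip

$\bullet$ $(z,w)$ is the Hermitian product, $\langle z,w\rangle=\mathrm{Re}\,(z,w)$,
and $J$ is multiplication by $i$. All distances between points are Euclidean.

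$\bullet$ $S=\partial B$, and $\sigma$ is the surface measure on $S$. For
$u,v\in S$ we have $\langle u,v\rangle=1-\frac12|u-v|^2$.

$\bullet$ $h_X(u)=\max_{z\in X}\langle z,u\rangle$ is the support function of a
compact set $X$. If $L$ is a convex body with $0\in\inte L$, its radial function
is $\rho_L(u)=\max\{t: tu\in L\}$.

$\bullet$ $u_0=n^{-1/2}(1,\dots,1)$, $\gamma=\{e^{it}u_0:t\in\R\}$, and
$\Lambda=\{|z_1|=\dots=|z_n|=n^{-1/2}\}$ is the Clifford torus. Thus
$\gamma\subset\Lambda\subset S$.

$\bullet$ A convex body is \emph{standard toric} if it is invariant under all
the maps $z\mapsto(e^{i\theta_1}z_1,\dots,e^{i\theta_n}z_n)$.

$\bullet$ $c$ and $C$, with or without indices, are positive constants depending
only on $n$. Those without an index may change from line to line.

\medskip

The first two lemmas bound the increase of $V_j$ from below and from above. In
both, $1\le j\le2n$.

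\begin{lem}
\label{lower}
If $\frac12B\subset L\subset L'$ are convex bodies, then
\[
V_j(L')-V_j(L)\ge c\int_S(\rho_{L'}-h_L)_+\,d\sigma .
\]
\end{lem}

\begin{proof}
By Crofton's formula, $V_j(L')-V_j(L)$ is a constant multiple of the invariant
measure of the set of affine $(2n-j)$-planes which meet $L'$ and miss $L$. A plane
not passing through $0$ is uniquely of the form $tu+W$, where $t>0$, $u\in S$, and
$W\subset u^\perp$ is a linear subspace. In these terms the invariant measure is a
constant multiple of $t^{j-1}dt\,d\sigma(u)\,dW$, with $dW$ the invariant
probability measure. If $h_L(u)<t<\rho_{L'}(u)$, then $t>1/2$, and for every $W$
the plane $tu+W$ meets $L'$ and misses $L$.
\end{proof}

\begin{lem}
\label{upper}
Let $0<\eps\le1/4$, and let $(1-\eps)B\subset L\subset L'\subset(1+\eps)B$ be
convex bodies. Assume that $h_{L'}-h_L\le\delta$ on $S$, and that $h_{L'}=h_L$
outside a union of $N$ caps $\{u\in S:|u-v_l|\le\sqrt\eps\}$, $v_l\in S$. Then
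\[
V_j(L')-V_j(L)\le C\,\delta\,N\,\eps^{(2n-1)/2}.
\]
\end{lem}

\begin{proof}
$V_j(L)$ is a constant multiple of the mixed volume $V(L[j],B[2n-j])$. Replacing
the copies of $L$ by $L'$ one at a time, we see that $V_j(L')-V_j(L)$ is a
constant multiple of
\[
\sum_{i=0}^{j-1}\int_S(h_{L'}-h_L)\,d\mu_i ,
\]
where $\mu_i$ is the mixed area measure of $(L'[i],L[j-1-i],B[2n-j])$. Let $\mu$
be the surface area measure of $Q=L+L'+B$. Mixed area measures are non-negative
and multilinear, so $\mu_i\le\mu$. It remains to show that each of the $N$ caps
has $\mu$-measure at most $C\eps^{(2n-1)/2}$.

If $x\in\partial Q$ has an outer unit normal $u$, then $|x|\le3+2\eps$ and
$\langle x,u\rangle=h_Q(u)\ge3-2\eps$. Hence
\[
|x-3u|^2\le(3+2\eps)^2-6(3-2\eps)+9\le25\eps .
\]
So the points of $\partial Q$ with a normal in the $l$-th cap lie in the ball $D$
of center $3v_l$ and radius $8\sqrt\eps$. Since
$\partial Q\cap D\subset\partial(Q\cap D)$ and surface area is monotone on convex
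sets, their area does not exceed that of $\partial D$.
\end{proof}

Lemma \ref{lower} will be applied together with the following bound on the
radial function.

\begin{lem}
\label{cone}
Let $\frac12\le r<R\le2$ with $d:=R-r\le\frac12$, and let $0<\theta\le\frac14$.
Let $L$ be a convex body containing $rB$ and a point $Rv$, $v\in S$. Then
\[
\rho_L(u)\ge R-2\theta d\qquad\text{for all }u\in S\text{ with }|u-v|\le\tfrac13\theta\sqrt d .
\]
\end{lem}

\begin{proof}
Put $t=R-2\theta d$. Then $0<t\le2$ and $t-(1-\theta)R=\theta(r-d)$. Therefore
\[
|tu-(1-\theta)Rv|^2=\theta^2(r-d)^2+t(1-\theta)R\,|u-v|^2
\le\theta^2\Big((r-d)^2+\frac49d\Big)\le\theta^2r^2,
\]
because $2r-d\ge\frac12$. Thus $tu\in(1-\theta)Rv+\theta rB\subset L$.
\end{proof}

The last lemma is the linear minimality of toric bodies mentioned in the
introduction. It is not new (cf. \cite{AO}, \cite[\S3]{AK}), and is needed only
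for the final assertion of Theorem \ref{main}. We include a short proof.

\begin{lem}
\label{linear}
If $T$ is a standard toric convex body and $A\in Sp(2n,\R)$, then
$V_1(AT)\ge V_1(T)$.
\end{lem}

\begin{proof}
By the polar decomposition, we may take $A$ symmetric and positive. Then
$JA=A^{-1}J$. Since $JT=T$, we get $V_1(AT)=V_1(JAT)=V_1(A^{-1}T)$. Let $G$ be a
standard Gaussian vector, so that $V_1(L)=\sqrt{2\pi}\,\mathbb E\,h_L(G)$ for
every convex body $L$. With $D=\frac12(A+A^{-1})$, the convexity of $h_T$ gives
\[
V_1(AT)=\sqrt{2\pi}\;\mathbb E\,\frac{h_T(AG)+h_T(A^{-1}G)}2\ge\sqrt{2\pi}\;\mathbb E\,h_T(DG).
\]
The eigenvalues of $D$ are at least $1$. Hence $DG$ has the law of $G+G'$, where
$G'$ is an independent centered Gaussian vector with covariance $D^2-I$. By
Jensen's inequality, $\mathbb E\,h_T(DG)\ge\mathbb E\,h_T(G)$.
\end{proof}

\section{Optimal Bodies}

In this section, $1\le j\le2n-1$. Symplectomorphisms are always understood to be
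defined on all of $\R^{2n}$.

\begin{defn}
A convex body $L$ is \emph{$V_j$-optimal} if $V_j(\varphi(L))\ge V_j(L)$ for every
symplectomorphism $\varphi$.
\end{defn}

\begin{rem}
Nothing changes if symplectic embeddings $\psi$ of $\inte L$ are admitted too.
Indeed, let $L$ be $V_j$-optimal with $0\in\inte L$, and let $0<s<1$. By the
extension after restriction principle \cite[Appendix A]{Sl}, $\psi$ agrees on
$sL$ with a symplectomorphism $\varphi$. Testing with $z\mapsto s^{-1}\varphi(sz)$
gives $V_j(\psi(sL))\ge s^jV_j(L)$, and we may let $s\to1$.
\end{rem}

We shall use two classical inequalities for convex bodies, the second of which
follows from the Alexandrov--Fenchel inequalities:
\begin{equation}
\label{AF}
\diam L\le C\,V_1(L),\qquad V_1(L)^{2n-j}\,V_{2n}(L)^{j-1}\le C\,V_j(L)^{2n-1}.
\end{equation}
Thus an upper bound on $V_j$ and a positive lower bound on the volume control the
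diameter.

\begin{prop}
\label{exist}
Let $K$ be a convex body. There are symplectomorphisms $\varphi_i$ such that
$\conv\varphi_i(K)$ converges in the Hausdorff metric to a $V_j$-optimal convex
body $K_*$, with
\[
V_j(K_*)\le V_j(K),\qquad V_{2n}(K_*)\ge V_{2n}(K).
\]
\end{prop}

\begin{proof}
Let $m=\inf_\varphi V_j(\varphi(K))\le V_j(K)$, and let $\varphi_i$ be a
minimizing sequence. Composing with translations, we may assume that the bodies
$L_i=\conv\varphi_i(K)$ contain $0$. Symplectomorphisms preserve volume, so
$V_{2n}(L_i)\ge V_{2n}(K)$. By (\ref{AF}) and Blaschke's selection theorem, a
subsequence of $L_i$ converges to a compact convex set $K_*$. By continuity,
$V_j(K_*)=m$ and $V_{2n}(K_*)\ge V_{2n}(K)>0$.

Let $\varphi$ be a symplectomorphism and $\delta>0$. Since $\varphi$ is uniformly
continuous on bounded sets, for large $i$ we have
\[
\varphi(\varphi_i(K))\subset\varphi(L_i)\subset\conv\varphi(K_*)+\delta B .
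\]
Hence $m\le V_j(\conv\varphi(K_*)+\delta B)$. Letting $\delta\to0$, we obtain
$V_j(K_*)\le V_j(\varphi(K_*))$.
\end{proof}

\section{Embedding Obstructions and Toric Bodies}

We recall three known results.

\begin{thm}
\label{obstructions}
Let $n\ge2$, let $a,b>0$, and let $\varphi$ be a symplectomorphism.

\smallskip
{\rm (a)} \emph{(Gromov \cite{Gr})} If $\varphi(aB)\subset\{|z_1|\le b\}$, then
$a\le b$.

\smallskip
{\rm (b)} \emph{(Gutt--Hutchings \cite[Lemma 1.19, Proposition 1.20]{GH})} If
$\varphi$ maps the polydisc $\{\max_k|z_k|\le a\}$ into $\{\min_k|z_k|\le b\}$,
then $a\le b$.

\smallskip
{\rm (c)} \emph{(Ekeland--Hofer \cite{EH})} If $\varphi$ maps the ellipsoid
$\{|z_1|^2+2|z_2|^2+\dots+2|z_n|^2\le a^2\}$ into $bB$, then $a\le b$.
\end{thm}

\begin{rem}
In (b), the $k$-th Gutt--Hutchings capacities of the two sets are $k\pi a^2$ and
$(k+n-1)\pi b^2$, and one lets $k\to\infty$. In (c), the $n$-th Ekeland--Hofer
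capacities of the two sets are $\pi a^2$ and $\pi b^2$.
\end{rem}

For $z\in\C^n$ write $z^\perp=z-(z,u_0)u_0$, and set
\[
E_R=\{z:|z|^2+|z^\perp|^2\le R^2\}.
\]
This is a unitary image of the ellipsoid in (c), with $a=R$. It lies in $RB$ and
touches the boundary of $RB$ along the circle $R\gamma$.

For a toric target, Theorem \ref{obstructions} turns symplectic embeddings into
inclusions:

\begin{prop}
\label{inclusions}
Let $T$ be a standard toric convex body. Assume that each of the sets $rB$,
$\conv\Lambda$ and $E_R$ is mapped into $T$ by some symplectomorphism. Then $T$
contains $rB$, $\Lambda$, and a point of norm $R$.
\end{prop}

\begin{proof}
Let $u\in S$. Since $e^{it}T=T$ for all $t$, we have $|(z,u)|\le h_T(u)$ on $T$.
After a unitary change of coordinates, (a) gives $h_T(u)\ge r$. As $u$ is
arbitrary, $rB\subset T$.

The convex hull of the torus orbit of a point $z$ is the polydisc with radii
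$|z_1|,\dots,|z_n|$. In particular $\conv\Lambda=\{\max_k|z_k|\le n^{-1/2}\}$.
Suppose that $u_0\notin T$. Since $T$ is closed, $(b,\dots,b)\notin T$ for some
$0<b<n^{-1/2}$. Then no $z\in T$ can have $|z_k|\ge b$ for all $k$, which
contradicts (b). Hence $u_0\in T$, and so $\Lambda\subset T$.

Finally, (c) gives $\max_T|z|\ge R$. Since $T$ is convex and contains $0$, it
contains a point of norm $R$.
\end{proof}

\section{The Gap Theorem}

From now on $n\ge2$. We begin with the map which squeezes a neighborhood of the
circle $\gamma$ towards the torus $\Lambda$.

\begin{lem}
\label{squeeze}
There is a constant $C_1$ with the following property. For each $\kappa\in(0,1)$
there are $\delta_\kappa>0$ and a symplectomorphism $\Phi$ such that
$|\Phi(y)|=|y|$ for all $y$, and
\[
\dist\Big(\frac{\Phi(y)}{|y|},\Lambda\Big)\le C_1\kappa^{1/2}\dist\Big(\frac y{|y|},\gamma\Big),
\qquad
\dist\Big(\frac{\Phi(y)}{|y|},\gamma\Big)\le C_1\kappa^{-1/2}\dist\Big(\frac y{|y|},\gamma\Big)
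\]
whenever $\frac12\le|y|\le2$ and $\dist(y/|y|,\gamma)\le\delta_\kappa$.
\end{lem}

\begin{proof}
Consider the open cone where all $z_k\ne0$ and $|\arg(z_k/z_n)|<1$. On it we use
the coordinates
\[
s=\frac{|z|^2}2,\qquad P_k=\frac{|z_k|^2}2-\frac sn,\qquad q_k=\arg\frac{z_k}{z_n},\qquad
\tau=\arg z_n+\frac1n\sum_{k<n}q_k ,
\]
where $1\le k<n$ and $\tau\in\R/2\pi\Z$. From
$\omega=\sum_{k\le n}d(|z_k|^2/2)\wedge d\arg z_k$ we get
\[
\omega=ds\wedge d\arg z_n+\sum_{k<n}d\Big(P_k+\frac sn\Big)\wedge dq_k
=ds\wedge d\tau+\sum_{k<n}dP_k\wedge dq_k .
\]
Put $p=P/s$. The functions $\tau,p,q$ are homogeneous of degree $0$ and form
coordinates on $S$ near $\gamma$. In these coordinates $\Lambda$ is $\{p=0\}$ and
$\gamma$ is $\{p=q=0\}$. Fix $\delta_0=\delta_0(n)>0$ so small that
$\{u\in S:|(p,q)|\le2\delta_0\}$ is a compact subset of the cone. On this
neighborhood of $\gamma$,
\begin{equation}
\label{chart}
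c\,|(p,q)|\le\dist(u,\gamma)\le C\,|(p,q)|,\qquad\dist(u,\Lambda)\le C\,|p| .
\end{equation}

Let $\chi(p,q)$ be a smooth cutoff, equal to $1$ for $|(p,q)|\le\delta_0$ and
supported in $|(p,q)|<2\delta_0$. Let $\psi\in C_c^\infty(0,\infty)$ be equal to
$1$ near $[\frac18,2]$. The Hamiltonian
\[
H=\psi(s)\,\chi(p,q)\sum_{k<n}P_kq_k
\]
extends by zero to a smooth, compactly supported function on $\C^n$. It does not
depend on $\tau$, so its flow preserves $s$. Where $\frac18\le s\le2$ and
$|(p,q)|<\delta_0$, Hamilton's equations give $\dot q=q$ and $\dot P=-P$, hence
$\dot p=-p$. Let $\Phi$ be the flow at time $\frac12\log(1/\kappa)$. At points with
$\frac18\le s\le2$ and $|(p,q)|<\kappa^{1/2}\delta_0$, it acts by
\[
(p,q)\mapsto(\kappa^{1/2}p,\;\kappa^{-1/2}q).
\]
The lemma now follows from (\ref{chart}), whose constants do not involve $\kappa$.
\end{proof}

Let $0<\eps\le\kappa\le\frac14$. With $\Phi$ as in Lemma \ref{squeeze}, define
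\begin{equation}
\label{bodies}
r=1-\eps,\qquad R=1+\kappa\eps,\qquad K_0=\conv(rB\cup\Lambda),\qquad
K=\conv\big(K_0\cup\Phi(E_R)\big).
\end{equation}
Then $rB\subset K_0\subset K\subset RB$ and $\eps\le R-r\le2\eps$. The support
function of $K_0$ is
\begin{equation}
\label{h0}
h_0(u)=\max\Big\{1-\eps,\;1-\frac12\dist(u,\Lambda)^2\Big\},\qquad u\in S .
\end{equation}
We compare with $K_0$ both the body $K$ and the toric bodies into which it can be
placed. It is essential that the constants $C_0$ and $c_0$ below do not depend on
$\kappa$.

\begin{prop}
\label{cheap}
There are constants $C_0$ and $\kappa_0=\kappa_0(n)>0$ such that, if
$\kappa\le\kappa_0$ and $\eps$ is small enough in terms of $n$ and $\kappa$, then
\[
V_j(K)\le V_j(K_0)+C_0\,\kappa\,\eps^n,\qquad j=1,\dots,2n .
\]
\end{prop}

\begin{proof}
Let $u\in S$ satisfy $h_K(u)>h_0(u)$. Then $h_K(u)=\langle z,u\rangle$ for some
$z=\Phi(y)$ with $y\in E_R$, and $|y|=|z|>r$. Put
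\[
t=R-|z|\in[0,2\eps],\qquad v=z/|z|,\qquad\delta=|u-v| .
\]
Since $y\in E_R$, we have $|y^\perp|^2\le R^2-|y|^2\le4t$. As $|y|\ge\frac12$,
\[
\dist\Big(\frac y{|y|},\gamma\Big)^2=2\Big(1-\frac{|(y,u_0)|}{|y|}\Big)
\le\frac{2|y^\perp|^2}{|y|^2}\le32\,t .
\]
If $64\eps\le\delta_\kappa^2$, Lemma \ref{squeeze} applies. With $C_2=6C_1$ it gives
\begin{equation}
\label{position}
\dist(v,\Lambda)\le C_2\sqrt{\kappa t},\qquad\dist(v,\gamma)\le C_2\sqrt{t/\kappa}.
\end{equation}

We have $h_K(u)=|z|(1-\delta^2/2)>r$. Hence $1-\delta^2/2>r/R\ge1-2\eps$, so that
$\delta^2\le4\eps$. Using $|z|>1-\eps$ and $\eps\le\kappa$, we find
\begin{equation}
\label{hK}
h_K(u)\le1+\kappa\eps-t-(1-\eps)\frac{\delta^2}2\le1-\frac{\delta^2}2-t+3\kappa\eps .
\end{equation}
On the other hand, by (\ref{h0}), (\ref{position}) and the triangle inequality,
\[
h_0(u)\ge1-\frac12\big(\delta+C_2\sqrt{\kappa t}\big)^2
=1-\frac{\delta^2}2-C_2\,\delta\sqrt{\kappa t}-\frac12C_2^2\kappa t .
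\]
Here $C_2\delta\sqrt{\kappa t}\le t/4+C_2^2\kappa\delta^2\le t/4+4C_2^2\kappa\eps$.
Take $\kappa_0=\min\{\frac14,\frac12C_2^{-2}\}$, so that
$\frac12C_2^2\kappa t\le t/4$. Subtracting from (\ref{hK}), we obtain
\begin{equation}
\label{excess}
0<h_K(u)-h_0(u)\le C_3\kappa\eps-\frac t2,\qquad C_3=3+4C_2^2 .
\end{equation}
In particular $t\le2C_3\kappa\eps$. The factor $\kappa$ now cancels in the second
inequality of (\ref{position}), and
\[
\dist(u,\gamma)\le\delta+\dist(v,\gamma)\le\big(2+C_2\sqrt{2C_3}\big)\sqrt\eps .
\]

We have shown that $h_K-h_0\le C_3\kappa\eps$ on $S$, and that $h_K=h_0$ outside
the $C\sqrt\eps$-neighborhood of the circle $\gamma$. This neighborhood is covered
by $C\eps^{-1/2}$ caps of radius $\sqrt\eps$. By Lemma \ref{upper},
\[
V_j(K)-V_j(K_0)\le C\cdot\kappa\eps\cdot\eps^{-1/2}\cdot\eps^{(2n-1)/2}=C\kappa\eps^n .
\qedhere
\]
\end{proof}

\begin{prop}
\label{expensive}
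There is a constant $c_0$ with the following property. If $\eps$ is small enough
in terms of $n$ and $\kappa$, and $T$ is a standard toric convex body containing
$K_0$ and a point of norm $R$, then
\[
V_j(T)\ge V_j(K_0)+c_0\,\eps^n,\qquad j=1,\dots,2n .
\]
\end{prop}

\begin{proof}
By symmetry, $T$ contains $RO$, where $O\subset S$ is the torus orbit of a unit
vector $v$ with non-negative real coordinates. Note that
$\dist(O,\Lambda)=|v-u_0|$. We distinguish two cases.

\smallskip
\emph{Case 1: $|v-u_0|\ge2\sqrt\eps$.} Let
$U=\{u\in S:\dist(u,O)\le\sqrt\eps/12\}$. Lemma \ref{cone} with $\theta=\frac14$,
applied at each point of $RO$, gives
\[
\rho_T\ge\frac{R+r}2\ge1-\frac\eps2\quad\text{on }U .
\]
For $u\in U$ we have $\dist(u,\Lambda)\ge\frac{23}{12}\sqrt\eps>\sqrt{2\eps}$, so
$h_0(u)=1-\eps$ by (\ref{h0}). The orbit $O$ contains the great circle
$\{e^{it}v\}$, which has codimension $2n-2$ in $S$. Hence
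$\sigma(U)\ge c\,\eps^{n-1}$, and Lemma \ref{lower} yields
\[
V_j(T)-V_j(K_0)\ge c_0\,\eps^n
\]
with $c_0$ depending only on $n$.

\smallskip
\emph{Case 2: $|v-u_0|<2\sqrt\eps$.} Let $\delta=\kappa\sqrt\eps/24$ and
$U=\{u\in S:\dist(u,O)\le\delta\}$. Lemma \ref{cone} with $\theta=\kappa/8$ gives
\[
\rho_T\ge R-\frac\kappa4\cdot2\eps=1+\frac{\kappa\eps}2\quad\text{on }U,
\]
while $h_0\le1$ everywhere. For small $\eps$, all coordinates of $v$ are at least
$\frac12n^{-1/2}$. Thus $O$ is a product of $n$ circles whose radii are bounded
below, and it contains at least $c\,\delta^{-n}$ points at mutual distances larger
than $2\delta$. The caps of radius $\delta$ around them are disjoint, so
$\sigma(U)\ge c\,\delta^{n-1}$. By Lemma \ref{lower},
\[
V_j(T)-V_j(K_0)\ge c\,\kappa\eps\,(\kappa\sqrt\eps)^{n-1}=c\,\kappa^n\eps^{(n+1)/2}.
\]
Since $n\ge2$, we have $(n+1)/2<n$. So the right-hand side exceeds $c_0\eps^n$
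once $\eps$ is small enough in terms of $n$ and $\kappa$.
\end{proof}

\medskip

\textit{Proof of Theorem \ref{gap}.} Fix
$\kappa=\min\{\kappa_0,c_0/(2C_0)\}$, which depends only on $n$. Choose
$\eps_0\le\kappa$ so that Propositions \ref{cheap} and \ref{expensive} hold for
$\eps\le\eps_0$, and let $K$ be given by (\ref{bodies}).

Suppose that $\varphi(K)\subset T$, with $\varphi$ a symplectomorphism and $T$ a
toric convex body. Translations and unitary maps are symplectic and preserve every
$V_j$, so we may assume that $T$ is standard. The map $\varphi$ sends $rB$ and
$\conv\Lambda$ into $T$, and $\varphi\circ\Phi$ sends $E_R$ into $T$. By
Proposition \ref{inclusions}, $T$ contains $K_0$ and a point of norm $R$. Hence
\[
V_j(T)\ge V_j(K_0)+c_0\eps^n\ge V_j(K)+(c_0-C_0\kappa)\eps^n\ge V_j(K)+\frac{c_0}2\eps^n
\]
for $j=1,\dots,2n$. $\Box$

\medskip

\textit{Proof of Corollary \ref{open}.} Let $K$ and $c$ be as in Theorem
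\ref{gap}. Choose $0<\delta\le\eps$ such that $V_j(K+\delta B)<V_j(K)+c\eps^n$ for
all $j$. The convex bodies $L$ with $K\subset\inte L$ and
$L\subset\inte(K+\delta B)$ form a non-empty open set, and they lie within distance
$2\eps$ of $B$. A toric convex body $T$ containing a symplectic image of such an
$L$ also contains one of $K$. Thus $V_j(T)\ge V_j(K)+c\eps^n>V_j(L)$. $\Box$

\section{Non-toric Optimal Bodies}

\textit{Proof of Theorem \ref{main}.} Fix $1\le j\le2n-1$. Let $K$ be the body of
Theorem \ref{gap}, and let $\varphi_i$ and $K_*$ be given by Proposition
\ref{exist}. Then $K_*$ satisfies (\ref{minimal}), and
\begin{equation}
\label{pinch}
V_j(K_*)\le V_j(K)\le(1+\eps)^jV_j(B),\qquad V_{2n}(K_*)\ge(1-\eps)^{2n}V_{2n}(B).
\end{equation}
By (\ref{AF}), $\diam K_*\le C$.

\smallskip
We first show that $K_*$ is at Hausdorff distance at least $c\eps^n$ from every
toric convex body. Let $T$ be such a body, at distance less than $\delta\le1$ from
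$K_*$. The body $T+\delta B$ is toric, it contains $\varphi_i(K)$ for large $i$,
and it is contained in $K_*+2\delta B$. By Theorem \ref{gap} and Steiner's formula,
\[
V_j(K)+c\eps^n\le V_j(T+\delta B)\le V_j(K_*+2\delta B)\le V_j(K_*)+C\delta\le V_j(K)+C\delta .
\]
Hence $\delta\ge c\eps^n$. In particular, $K_*$ is not toric.

\smallskip
Next, let $j=1$, and suppose that $K_*$ is an affine symplectic image of a toric
convex body. Then $K_*=AT+b$, with $A\in Sp(2n,\R)$ and $T$ standard toric. For
every $\delta>0$, we have $A^{-1}(\varphi_i(K)-b)\subset T+\delta B$ when $i$ is
large. Applying Theorem \ref{gap} to $T+\delta B$ and letting $\delta\to0$, we get
\[
V_1(T)\ge V_1(K)+c\eps^n>V_1(K_*)=V_1(AT).
\]
This contradicts Lemma \ref{linear}.

\smallskip
Finally, let $\eps\to0$. The properties just proved are invariant under
translations. After translating the bodies $K_*$ and passing to a subsequence,
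they converge to a convex body $L$. By (\ref{pinch}), $V_j(L)\le V_j(B)$ and
$V_{2n}(L)\ge V_{2n}(B)$. Among convex bodies of given volume, balls are the only
minimizers of $V_j$ (see \cite[Ch.~7]{Sch}). So $L$ is a translate of $B$, and after
one more translation the bodies $K_*$ converge to $B$. $\Box$

\begin{rem}
i) The bodies $K_*$ converge to a ball and none of them is a ball. Hence, for each
$n\ge2$ and $1\le j\le2n-1$, there are infinitely many pairwise non-similar
$V_j$-optimal bodies which are not toric.

ii) The body $K$ of Theorem \ref{gap} is explicit, but $K_*$ is obtained by
compactness. We do not determine its shape or its regularity, and we do not exclude
that a non-linear symplectomorphism carries it onto a toric domain. Thus Theorem
\ref{main} settles (T), but it does not provide the complete description of the
optimal bodies asked for in \cite[Problem 3.2]{AK}.
\end{rem}

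\begin{thebibliography}{Sch}

\bibitem[AK]{AK} J. Ahn and E. Kerman,
\emph{On the symplectic capacity and mean width of convex bodies},
arXiv:2602.07220 (2026).

\bibitem[AO]{AO} S. Artstein-Avidan and Y. Ostrover,
\emph{A Brunn--Minkowski inequality for symplectic capacities of convex domains},
Int. Math. Res. Not. IMRN (2008), no. 13.

\bibitem[EH]{EH} I. Ekeland and H. Hofer,
\emph{Symplectic topology and Hamiltonian dynamics II},
Math. Z. \textbf{203} (1990), 553--567.

\bibitem[GM]{GM} A. Giannopoulos and V. Milman,
\emph{Extremal problems and isotropic positions of convex bodies},
Israel J. Math. \textbf{117} (2000), 29--60.

\bibitem[Gr]{Gr} M. Gromov,
\emph{Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[GH]{GH} J. Gutt and M. Hutchings,
\emph{Symplectic capacities from positive $S^1$-equivariant symplectic homology},
Algebr. Geom. Topol. \textbf{18} (2018), 3537--3600.

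\bibitem[R]{R} V. G. B. Ramos,
\emph{Symplectic embeddings and the Lagrangian bidisk},
Duke Math. J. \textbf{166} (2017), 1703--1738.

\bibitem[Sl]{Sl} F. Schlenk,
\emph{Embedding Problems in Symplectic Geometry},
de Gruyter Expositions in Mathematics 40, Walter de Gruyter, Berlin, 2005.

\bibitem[Sch]{Sch} R. Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition,
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
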